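\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Multiplicities of planar multilinks on links of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beke and Plamenevskaya proved that the contact link of a normal surface singularity has a planar multilink open book with a component of multiplicity~1 exactly when the singularity is sandwiched. We solve the corresponding problem for every multiplicity $n$, and in the sandwiched case we determine all possible multiplicities of the other components. More generally, the multiplicities of any planar multilink on the link are obtained from those of a planar Milnor fibration by a nonnegative integer matrix with an integer left inverse, and the smallest planar multilinks are themselves Milnor fibrations. The matrix condition is also sufficient when the multiplicities are large. For each singularity, this determines the possible sets of multiplicities up to finitely many exceptions.
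\end{abstract}

\maketitle

\section{Introduction}
A holomorphic function on a normal surface singularity $(X,o)$ gives a Milnor fibration of its link $Y$, compatible with the canonical contact structure $\xi_{can}$. When the function is not reduced, a page may run along a binding component several times. If it does so along $\mu$ parallel longitudes, the component is said to have multiplicity $\mu$, and a fibration whose binding components are all of this kind is called a \emph{multilink open book}. The contact manifold $(Y,\xi_{can})$ has many multilink open books that do not come from holomorphic functions. In this paper, we study how much the planar ones remember about the singularity.

Ghiggini, Golla and Plamenevskaya \cite{GGP} showed that there is a planar open book with all multiplicities equal to 1 if and only if the singularity is rational with reduced fundamental cycle. Plamenevskaya and Starkston \cite{PS} found planar multilinks with one component of multiplicity 1 for all sandwiched singularities, and Beke and Plamenevskaya \cite[Theorem 1.1]{BP} proved that no other singularities have them. They also showed that a planar multilink with unrestricted multiplicities exists if and only if the resolution graph $\Gamma$ has an \emph{augmentation}: a graph obtained by attaching $(-1)$ leaves to $\Gamma$ that blows down to a single $0$-framed vertex \cite[Lemma 6.2, Theorem 6.4]{BP}. These results do not say which multiplicities greater than 1 occur, or in which combinations.

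An augmentation is the dual graph of a singular fiber in a ruled surface. We write $m=(m_1,\dots,m_l)$ for the multiplicities of the added leaves in this fiber, and $\langle m\rangle$ for the additive semigroup they generate. A graph has finitely many augmentations, and each one gives a planar Milnor fibration with multiplicities $m$, its \emph{Milnor multilink}. Our first result is the following; the case $n=1$ is \cite[Theorem 1.1]{BP}.

\begin{theorem}\label{thm:n}
Let $n\geq 1$. The link $(Y,\xi_{can})$ of a normal surface singularity admits a planar multilink open book with a component of multiplicity $n$ if and only if $n\in\langle m\rangle$ for some augmentation of $\Gamma$.
\end{theorem}

This comes from a statement about the whole binding.

\begin{theorem}\label{thm:matrix}
Let $\B$ be a planar multilink open book for $(Y,\xi_{can})$ with multiplicities $\mu=(\mu_1,\dots,\mu_k)$. Then $\Gamma$ has an augmentation such that
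\begin{equation}\label{eq:matrix}
\mu=Am \quad\text{for a nonnegative integer $k\times l$ matrix $A$ whose rows generate }\Z^l.
\end{equation}
In particular, $l\leq k$, $\gcd(\mu)=\gcd(m)$, and after reordering $m_a\leq\mu_a$ for $a\leq l$. If $\sum\mu_j=\sum m_a$, then $\B$ is diffeomorphic to the Milnor multilink of this augmentation.
\end{theorem}

Thus a planar multilink is a Milnor fibration if its binding is connected, or if its page has as few boundary components as possible. Condition \eqref{eq:matrix} has the following converse.

\begin{theorem}\label{thm:converse}
Suppose that a vector $\mu=(\mu_1,\dots,\mu_k)$ of positive integers satisfies \eqref{eq:matrix} for an augmentation of $\Gamma$. Then $(Y,\xi_{can})$ has a planar multilink open book with multiplicities $\mu$ in each of the following cases:
\begin{enumerate}
\item $k\leq 2$;
\item one of the $\mu_j$ divides all the others;
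\item at least $\max(3,l)$ of the $\mu_j$ exceed a constant $C$ depending only on $m$.
\end{enumerate}
In case (3), it is enough to assume that all $\mu_j\in\langle m\rangle$ and $\gcd(\mu)=\gcd(m)$, in place of \eqref{eq:matrix}.
\end{theorem}

We do not know whether \eqref{eq:matrix} suffices for the remaining vectors. Case (2) gives a complete answer in the setting of \cite[Theorem 1.1]{BP}, in terms of the decorated plane curve germs of de Jong and van Straten \cite{JS}.

\begin{cor}\label{cor:sandwich}
The link has a planar multilink open book with multiplicities $(1,\mu_1,\dots,\mu_k)$ if and only if $\Gamma$ is sandwiched and has a decorated germ with $r\leq k$ branches whose multiplicities, after reordering the $\mu_j$, are at most $\mu_1,\dots,\mu_r$.
\end{cor}

Case (3) gives an almost complete answer if repetitions are ignored.

\begin{cor}\label{cor:sets}
Fix $(X,o)$. With finitely many exceptions, a finite set $S$ of positive integers is the set of multiplicities of a planar multilink open book for $(Y,\xi_{can})$ if and only if $S\subset\langle m\rangle$ and $\gcd(S)=\gcd(m)$ for some augmentation of $\Gamma$.
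\end{cor}

Passing to the more general spinal open books of \cite{LVW1} does not change these answers: on a singularity link, a spinal open book with a planar page is always a multilink (Proposition~\ref{prop:spinal}).

The arguments of \cite{BP} extract a lattice embedding from the nearly Lefschetz fibrations of Min--Roy--Wang \cite{MRW}. We go back instead to Etnyre's method \cite{Et} of capping the binding and applying McDuff's theorem. We make both the exceptional curves and the cocores of the capping handles holomorphic. The augmentation then appears as an actual fiber, and $A$ records how the cocores meet its leaves. For the converse, we change multiplicities by transverse isotopies of the knots dual to the binding. Markov moves suffice in cases (1) and (2). Case (3) also uses a version of the Birman--Menasco exchange move, which in a multilink can change the braid index.

Section~\ref{sec:background} contains the background on graphs and Milnor multilinks. We prove Theorem~\ref{thm:matrix} in Section~\ref{sec:spheres} and construct the moves in Section~\ref{sec:moves}. The remaining results are proved in Section~\ref{sec:realize}.

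\section{Augmented graphs and Milnor multilinks}\label{sec:background}

Throughout, $(X,o)$ is a singular normal surface germ, $\pi:\tilde X\to X$ is its minimal good resolution, $E=\bigcup E_v$ is the exceptional divisor, and $\Gamma$ is its dual graph.

A multilink open book on $Y$ consists of an oriented link $L=L_1\cup\dots\cup L_k$ and a fibration $\theta:Y\setminus L\to S^1$ with connected fibers, such that $\theta=\mu_j\vartheta$ in cylindrical coordinates $(\varphi,r,\vartheta)$ on a neighborhood $S^1\times D^2$ of $L_j$. A \emph{Giroux form} is a contact form $\alpha$ that is positive on $L$, with $d\alpha$ positive on the pages. Such forms exist and determine a contact structure uniquely up to isotopy \cite[Theorem 1.7]{BEV}. The Thurston--Winkelnkemper construction provides one that near each $L_j$ has the shape
\begin{equation}\label{eq:form}
\alpha=a(r)\,d\varphi+b(r)\,d\vartheta,\qquad a>0,\quad b(0)=0,\quad a'<0<b' \text{ for } r>0 .
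\end{equation}

\begin{definition}
A \emph{fiber graph} is a tree of spheres obtained from a single $0$-framed vertex by blowing up vertices and edges. An \emph{augmentation} of $\Gamma$ is a fiber graph $\tilde\Gamma$ obtained by attaching $(-1)$ leaves $C_1,\dots,C_l$ to $\Gamma$.
\end{definition}

The following facts are checked by induction on the number of blowups. The intersection form of a fiber graph is negative semidefinite. Its kernel is generated by a cycle with positive coefficients, the \emph{multiplicities} of the vertices, and the quotient by the kernel is unimodular. In particular, every proper subgraph is negative definite. At most $-E_v\cdot E_v$ leaves can be attached at $v$, so $\Gamma$ has finitely many augmentations.

\begin{lemma}[{\cite[Lemmas 2.3 and 6.5, Corollary 6.9]{BP}}]\label{lem:milnor}
If $\Gamma$ has an augmentation with leaf multiplicities $m$, then $(X,o)$ is rational, and $\xi_{can}$ is supported by a planar multilink Milnor fibration with multiplicities $m$. Its binding has one component for each leaf, namely a circle fiber of the plumbing over the adjacent vertex.
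\end{lemma}

This is the Milnor multilink of the augmentation. The function that defines it has the multiplicity cycle of $\tilde\Gamma$ as its divisor, with the leaves replaced by disks transverse to $E$. It exists for every analytic type, since on the resolution of a rational singularity a divisor orthogonal to all $E_v$ is principal \cite{Li}.

Recall that $\Gamma$ is \emph{sandwiched} if it blows down to the empty graph after some $(-1)$ leaves are attached. The images of disks transverse to these leaves are then the branches of a plane curve germ. Together with certain integer weights, which we will not need, it is called a \emph{decorated germ} of $\Gamma$; see \cite{JS} and \cite[Section 2]{BP}.

\begin{lemma}\label{lem:one}
The graph $\Gamma$ has an augmentation with leaf multiplicities $(1,m_1,\dots,m_r)$ if and only if it has a decorated germ whose branches have multiplicities $m_1,\dots,m_r$.
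\end{lemma}
\begin{proof}
Realize the augmentation as a fiber in a blowup of $\mathbb{CP}^1\times D^2$, and let $C_0$ be the leaf of multiplicity 1. The first Chern class takes the value 2 on the fiber, the value 1 on its $(-1)$ curves, and nonpositive values on the other components of a reducible fiber. So there is always a $(-1)$ curve other than $C_0$, and we can blow down until only $C_0$ is left. Thus $\tilde\Gamma\setminus C_0$ contracts to a point. As $C_0\cdot C_0=-1$, only the first blowup takes place on $C_0$, so no branch of the resulting germ is tangent to $C_0$. The multiplicity of a branch is therefore its intersection number with the fiber, which is $m_a$. Conversely, given a decorated germ, take for $C_0$ the strict transform of a fiber tangent to none of the branches.
\end{proof}

\section{Holomorphic spheres in the capped resolution}\label{sec:spheres}

Let $W\subset\tilde X$ be the neighborhood of $E$ bounded by $Y$. It has a K\"ahler form making it a strong filling of $(Y,\xi_{can})$: add to the pullback of the ambient form a small multiple of a curvature form, cut off away from $E$, of a relatively ample divisor supported on $E$. Fix a planar multilink open book $\B$ for $\xi_{can}$, with multiplicities $\mu$. We need Eliashberg's capping handles \cite{El} together with their cocores, and we describe them torically, in the manner of Gay--Stipsicz \cite{GS}.

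\begin{lemma}\label{lem:cap}
Let $Z$ be obtained from $W$ by attaching a $2$-handle along each $L_j$ with the page framing. The symplectic form extends over $Z$ so that $N=\partial Z$ is fibered over $S^1$ by symplectic spheres, the capped pages. The cocores $D_1,\dots,D_k$ are disjoint symplectic disks, and $D_j$ meets each sphere $\omega$-orthogonally in $\mu_j$ points.
\end{lemma}
\begin{proof}
After adding a piece of the symplectization, we may assume that $\omega=d(e^t\alpha)$ on a collar of $\partial W=\{t=0\}$, with $\alpha$ as in \eqref{eq:form}. Near $L_j$ put $(x,y)=e^t(a,b)$, so that $\omega=dx\wedge d\varphi+dy\wedge d\vartheta$. The boundary of $W$ lies over the graph of a decreasing function $y=h_0(x)$, which reaches the $x$-axis at $a(0)$, and $W$ lies below this graph. Choose $x_1>a(0)$ and a positive function $h\geq h_0$, defined up to $x_1$, which agrees with $h_0$ near the left end of its domain and is constant near $x_1$. Enlarge $W$ by the toric domain over $\{0\leq y\leq h(x),\ x\leq x_1\}$, with the $\vartheta$-circles collapsed over $y=0$ and the $\varphi$-circles collapsed over $x=x_1$. This attaches the required handle, and $D_j$ is the preimage of the edge $x=x_1$. Over the graph of $h$, the form $\omega$ restricts to $dx\wedge d\varphi$ on the disks $\vartheta=\mathrm{const}$ that cap the pages.
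\end{proof}

The next lemma is McDuff's theorem \cite{Mc} for an almost complex structure that need not be generic. Such descriptions of the fibers are known, see Li--Zhang \cite{LZ}; we include the short argument.

\begin{lemma}\label{lem:fibers}
Let $J$ be a tame almost complex structure on a closed connected symplectic $4$-manifold, and let $F$ be an embedded $J$-sphere with $F\cdot F=0$. Then $[F]$ is primitive, and the manifold is a disjoint union of \emph{fibers}: normal crossing configurations of embedded $J$-spheres whose dual graph is a fiber graph and whose multiplicity cycle represents $[F]$. Every connected closed $J$-curve disjoint from $F$ lies in a fiber.
\end{lemma}
\begin{proof}
By \cite{Mc}, see also \cite{We}, the manifold is a blown-up ruled surface with fiber class $[F]$, and for generic $J$ it is covered by smooth or nodal spheres in this class. So $[F]$ is primitive. By Gromov compactness, for the given $J$ every point lies on a connected cycle $\Phi=\sum n_iS_i$ of distinct simple $J$-spheres representing $[F]$. The numbers $S_i\cdot F$ are nonnegative with weighted sum zero, so they vanish. An irreducible curve orthogonal to $[F]$ that meets $\Phi$ must be a component of $\Phi$, by positivity of intersections. This proves the assertions about disjointness and containment.

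It remains to identify $\Phi$. Put $\delta(S)=1+\frac12(S\cdot S-c_1(S))$. By adjunction, $\delta(S_i)\geq0$, with equality exactly when $S_i$ is embedded. We use induction on the number of components, keeping only the numerical hypotheses: the configuration is connected, $S_i\cdot S_j\geq0$ for $i\neq j$, $\delta(S_i)\geq0$, $S_i\cdot\Phi=0$ and $c_1(\Phi)=2$. If there is one component, it has square $0$, multiplicity $1$ and $\delta=0$. Otherwise all squares are negative, and a component $S_0$ with $c_1(S_0)>0$ has square $-1$ and $\delta=0$. For $i\neq0$ set $t_i=S_i\cdot S_0$ and $S_i'=S_i+t_iS_0$. Then
$$
\Phi=\sum_{i\neq0} n_iS_i',\qquad S_i'\cdot S_j'=S_i\cdot S_j+t_it_j,\qquad \delta(S_i')=\delta(S_i)+\tfrac12t_i(t_i-1).
$$
By induction the $S_i'$ have $\delta=0$ and form a fiber graph, in particular a tree with simple edges. Hence $\delta(S_i)=0$ and $t_i\leq1$. At most two of the $t_i$ are nonzero, and if there are two, the corresponding $S_i$ are disjoint. So the graph of $\Phi$ is a blowup of a fiber graph.
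\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
By \cite{El}, a symplectic manifold whose boundary is fibered over $S^1$ by symplectic surfaces can be capped off, so $Z$ embeds in a closed symplectic manifold $\hat Z$. Choose a tame $J$ on $\hat Z$ for which $E$, $D=\bigcup D_j$ and the spheres in $N$ are holomorphic. We take $J$ generic on the open set $\operatorname{int}Z\setminus(E\cup D)$. Then every simple $J$-sphere meeting this set is regular \cite[Section 3.2]{MS}, and so has $c_1\geq1$.

Let $F$ be one of the spheres in $N$. By Lemma~\ref{lem:fibers}, $E$ lies in a fiber $\Phi$. This fiber is disjoint from $N$, so it lies in the interior of $Z$. Since $E$ is negative definite, $\Phi$ has further components $C_1,\dots,C_l$. They have negative square and $c_1\geq1$, so they are $(-1)$ spheres. Two of them cannot meet, since they would form a proper subgraph that is not negative definite. As $E$ is connected and the graph of $\Phi$ is a tree, each $C_a$ meets $E$ exactly once. So the graph of $\Phi$ is an augmentation of $\Gamma$.

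The kernel of $H_2(Z)\to H_2(\hat Z)$ comes from $H_2(N)=\Z[F]$, so it is zero. Thus $[\Phi]=[F]$ in $H_2(Z)$. Put $A_{ja}=D_j\cdot C_a\geq0$. Since $D_j$ is disjoint from $E$,
$$
\mu_j=D_j\cdot[F]=D_j\cdot[\Phi]=\sum_a A_{ja}m_a .
$$
We now know that $H_1(W)=0$. Intersection with the cocores therefore gives an isomorphism
\begin{equation}\label{eq:quotient}
H_2(Z)/H_2(W)\cong\Z^k
\end{equation}
that sends $C_a$ to the $a$-th column of $A$. Let $\Lambda$ be the free abelian group on the components of $\Phi$, and suppose that $x\in\Lambda$ becomes divisible by a prime $p$ in $H_2(Z)$. Then $x\cdot\Lambda\subset p\Z$. Since $\Lambda/\Z\Phi$ is unimodular, $x\equiv c\Phi$ modulo $p\Lambda$, and $p$ divides $c$ because $[F]$ is primitive. So $x\in p\Lambda$. By \eqref{eq:quotient}, the columns of $A$ are independent modulo every prime, which means that its rows generate $\Z^l$. This proves \eqref{eq:matrix}.

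The matrix $A$ has an integer left inverse, so $l\le k$ and $\gcd(\mu)=\gcd(m)$. A nonzero term in a nonzero $l\times l$ minor gives an injection $a\mapsto j(a)$ with $A_{j(a)a}\geq1$, and hence $m_a\leq\mu_{j(a)}$.

Now suppose that $\sum\mu_j=\sum m_a$. Then $k=l$ and we may take $A$ to be the identity. Thus $D_j$ meets $\Phi$ in a single transverse point on $C_j$, and by \eqref{eq:quotient} the components of $\Phi$ generate $H_2(Z)$.

We first make $J$ integrable near $\Phi$. At each double point of $\Phi\cup D$, choose coordinates, complex linear at that point, in which the two branches are the axes. Extend these coordinates along each component of $\Phi$ by a holomorphic structure on its normal bundle and a tubular neighborhood map. If the charts are small, the resulting complex structure near $\Phi$ can be taken $C^0$-close to $J$. Patching it with $J$, we get a tame structure for which $\Phi$, $D$ and the spheres in $N$ are still holomorphic. A neighborhood of $\Phi$ now blows down to a neighborhood of a rational curve with trivial normal bundle, which is $\mathbb{CP}^1\times D^2$ by Kodaira's theorem on deformations of submanifolds. So there is a proper holomorphic function $g$ near $\Phi$ with divisor $\Phi$. For small $\epsilon$, the set $U=\{|g|\leq\epsilon\}$ is a plumbing on the augmentation. It meets $D_j$ in a disk transverse to all the fibers $g=\mathrm{const}\neq0$.

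Let $Z'$ be the closure of $Z\setminus U$. A component of a fiber in $Z'$ is orthogonal to $H_2(Z)$, so its square is zero. All fibers in $Z'$ are therefore smooth, and by automatic transversality \cite{HLS} they make $Z'$ a smooth sphere bundle over a connected surface with two boundary circles. This surface is an annulus, because $\chi(Z')=\chi(Z)-\chi(U)=k-l=0$. By positivity of intersections, the annulus $D_j\cap Z'$ projects to the base as a branched covering, branched exactly at its tangencies with the fibers. The Riemann--Hurwitz formula shows that there are none.

It follows that $(Z',D\cap Z')$, with its fibration, is a product of $(N,\partial D)$ with an interval. We recover $\B$ from $Z$ by removing a neighborhood of $D$, so $\B$ is diffeomorphic to the multilink given by $\arg g$ on the boundary of $U\setminus\nu(D)$. Removing $\nu(D_j)$ deletes the $2$-handle of the leaf $C_j$. What is left is the plumbing on $\Gamma$, and the binding consists of the circle fibers $\partial(C_j\setminus\nu(D_j))$ with multiplicities $m_j$. On a rational homology sphere, the binding and its multiplicities determine the cohomology class of the fibration, and hence the fibration up to isotopy, see \cite[Section 4]{EN}. So $\B$ is the Milnor multilink.
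\end{proof}

We end this section with the case of spinal open books, using the terminology of \cite{LVW1}.

\begin{prop}\label{prop:spinal}
A spinal open book that supports $(Y,\xi_{can})$ and has a planar page is a planar multilink open book.
\end{prop}
\begin{proof}
Since $\xi_{can}$ is strongly fillable, the open book is uniform \cite[Section 1.2]{LVW2}. This means in particular that all pages are planar, and that the vertebrae are branched covers of one surface $\Sigma_0$ whose boundary circles are the bases of the components of the paper. Removing the entire spine \cite[Theorem D]{LVW1} and capping off \cite{El}, we embed $W$ in a closed symplectic manifold, disjointly from a symplectic sphere of square zero. By Lemma~\ref{lem:fibers}, $\Gamma$ is a tree of spheres, so $b_1(Y)=0$. The projections of the paper and the spine combine to give a map $Y\to\Sigma_0$ that is onto in rational first homology. So $\Sigma_0$ is a disk and the paper is connected. A vertebra with positive genus or disconnected boundary would now give a nonseparating torus in $Y$. Hence all vertebrae are disks.
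\end{proof}

\section{Moves on multilink open books}\label{sec:moves}

The results of this section hold for arbitrary contact $3$-manifolds and pages of any genus.

\begin{theorem}\label{thm:moves}
Each of the following changes to some of the multiplicities of a multilink open book can be made while keeping the contact manifold, the genus of the page and the other multiplicities:
\begin{align*}
\tag{M1} (x)&\mapsto(x,x),\\
\tag{M2} (x,y)&\mapsto(x+y,y),\\
\tag{M3} (x,y,z)&\mapsto\bigl(z+x+ny,\ z+(n-1)x+y,\ z+nx\bigr),\qquad n\geq1.
\end{align*}
\end{theorem}

The third move is not a consequence of the others at the level of vectors. For example, (M1) and (M2) never lead from $(5,7)$ to three consecutive integers, since $1,2\notin\langle5,7\rangle$. We will see in Section~\ref{sec:realize} that the three moves together do.

We work with the knots dual to the binding. Capping the pages of a multilink gives a closed surface bundle $\theta:N\to S^1$. The cores of the new solid tori form a framed closed braid $\K\subset N$, that is, a framed link positively transverse to the fibers. Conversely, surgery on a framed closed braid $\K$ gives a multilink $\B(\K)$. The multiplicity of the binding component dual to $K\subset\K$ is the braid index $|K|$.

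By a \emph{strip} we mean an embedded rectangle or annulus in $N$, transverse to the fibers and foliated by arcs in them, that joins two braided arcs or circles and is otherwise disjoint from $\K$. Let $K,K'$ be distinct components of $\K$. Take a strip from $K'$ to its framing push-off, and an arc in a fiber from $K$ to this push-off whose interior misses the strip and $\K$. Joining $K$ to the push-off by a positive half twist along the arc is a handle slide, which we call a \emph{slide} of $K$ over $K'$. The new component has index $|K|+|K'|$.

\begin{lemma}\label{lem:slide}
A slide does not change the contact manifold supported by $\B(\K)$. Neither does adding to $\K$, as a new component with a suitable framing, the framing push-off of a component.
\end{lemma}
\begin{proof}
Regard $K$ as a braid in the multilink $\B'=\B(\K\setminus K)$. Choose coordinates $(\psi,\rho,s)$ near $K$ such that $\theta=|K|\psi$, the pair $(\rho,s)$ gives polar coordinates in the pages, and $\partial_\psi$ gives the framing. In the Thurston--Winkelnkemper construction we can prescribe the Liouville form of the pages near $K$. This gives a Giroux form for $\B'$ that equals $c\,d\psi+\rho^2ds$ there, with $c>0$. To get a Giroux form for $\B(\K)$, remove $K$ and continue this form as $u\,d\psi+v\,ds$. The vector $(u,v)$ turns monotonically from $(c,0)$ through a right angle to $(0,-1)$, with $v$ strictly decreasing, and the $\psi$-circles are collapsed at the end. This is inadmissible transverse surgery on $K$, whose result depends only on the framed transverse isotopy class of $K$ \cite[Section 2]{Co}.

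Any compact family of braids becomes transverse after a large multiple of $d\theta$, cut off near the binding, is added to the Giroux form. So the transverse class of $K$ does not depend on the form, and it is unchanged by braid isotopy. In $\B'$ the framing push-off of $K'$ is a meridian of a binding component, and a slide is a positive Markov stabilization of $K$ about that component. After a braid isotopy it takes place in a small ball around a point of the binding. There the foliation by pages and the contact structure are the standard ones, whatever the multiplicity. So the slide is a transverse isotopy, as for classical braids \cite{OS}; compare \cite{Pa}.

For the second claim, the new component is a small meridian of the binding, hence a standard transverse unknot in a Darboux ball. Surgery on it takes the connected sum with the result of the same surgery in the disk open book of $S^3$. That result is an annular open book. Choose the framing for which its monodromy is one positive Dehn twist; the summand is then the standard sphere.
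\end{proof}

This gives (M1) and (M2). The next lemma is the multilink form of the exchange move. For classical braids, Birman and Wrinkle \cite{BW} showed that this move is a stabilization followed by a destabilization; see \cite{IK} for open books. In our setting the two operations involve different multiplicities.

\begin{lemma}\label{lem:exchange}
Let $K,K',K''$ be distinct components of $\K$, and divide $K'$ into two arcs $\alpha$ and $\beta$. Let $R$ be a strip from $\alpha$ to a proper arc of $K''$, and let $S_1,\dots,S_n$ be strips from $\beta$ to arcs of $K$. Assume that all these strips are disjoint away from $K'$. Assume also that for each $j$, the framing of $K'$ is represented by a normal field that points into $S_j$ along $\beta$ and nowhere into $R$. Then slides and inverse slides change $K$ into a braid of index $|K|+n(|K''|-|K'|)$.
\end{lemma}
\begin{proof}
Near each end of $R$, choose an oriented complex coordinate in the fibers in which $R$ is the segment $[-2,2]$, with $K'$ at $-2$ and $K''$ at $2$. Let $c$ be the midline of $R$, at $0$. Complete $c$ to a framing push-off of $K'$ by an arc $a$ running along $\beta$, with ends at $-1$. Complete it also to a framing push-off of $K''$ by an arc $b$ running along the rest of $K''$, with ends at $1$. Push $K$ across $S_1$ towards $\beta$, and turn it around $K'$ onto $a$. By the framing hypothesis, this braid isotopy can be chosen so that $K$ stays off $R$, arrives at $a$ from the point $i$ at one end, and leaves towards the point $i$ at the other.

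Let $K^\flat$ be obtained from $K$ by following $b$ in place of $a$. Let $K^\sharp$ be obtained by following $a$, $c$ and $b$ in succession. All junctions are linear in our coordinates. Where $c$ ends, the two strands of $K^\sharp$ move by
$$
i\to-1,\qquad 0\to1 .
$$
They turn about each other through the angle $\pi/2$, while the other pairing, $i\to1$ and $0\to-1$, turns through $-\pi/2$. The other pairing gives $K^\flat$ together with the circle $a\cup c$. So $K^\sharp$ is obtained from these by a positive half twist, and it is a slide of $K^\flat$ over $K'$. Where $c$ begins, the strands of $K^\sharp$ move by
$$
-1\to0,\qquad 1\to i .
$$
They again turn through $\pi/2$, while the other pairing, $-1\to i$ and $1\to0$, turns through $-\pi/2$. Here the other pairing gives $K$ together with the circle $b\cup c$. So $K^\sharp$ is also a slide of $K$ over $K''$. In both cases the framing strip consists of one half of $R$ and a strip along $a$ or $b$, and it misses the sliding knot. Hence $K$ and $K^\flat$ differ by a slide and an inverse slide, and $|K^\flat|=|K|+|K''|-|K'|$.

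The new part of $K^\flat$ passes near $K'$ only just before $\beta$ begins and just after it ends. Otherwise it stays close to the ends of $S_1$ and $R$ and to the rest of $K''$. So it can be kept disjoint from $R,S_2,\dots,S_n$, and we can repeat the argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
It remains to construct (M3). Let $K_1,K_2,K_3$ have indices $x,y,z$; we keep these names after sliding. Choose a thin box $\Omega\times[0,2]$ whose levels are disks in fibers, meeting $\K$ in three vertical segments. These lie over points $p,q,w\in\Omega$ and belong to $K_1,K_2,K_3$ respectively. Trivialize a tubular neighborhood of $K_1$ by its framing. It is the union of $\Delta\times[0,2]$, where $\Delta\subset\Omega$ is a disk centered at $p$, and a cylinder $\Delta\times I$ outside the box. Points $p_0,\dots,p_{n-1}$ on a small circle around $p$ give framing push-offs of $K_1$.

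Outside this circle, choose arcs from $w$ to $p_1,\dots,p_{n-1}$ that meet only at $w$, and an arc $\rho'$ from $p_0$ to $q$ that is disjoint from them and leaves $p_0$ radially. Slide $K_3$ over $K_1$ along the first $n-1$ arcs, at heights in $(0,1)$. Now $|K_3|=z+(n-1)x$. Choose a thin framing strip $P$ for $K_3$ that is a product in $\Omega\times[1,2]$ and in $\Delta\times I$, by pushing all its twisting into $\Omega\times(0,1)$. Let $\rho$ be its cross-section at $w$ over $[1,2]$, with endpoints $w$ and $w'$.

Choose a quadrilateral $Q\subset\Omega$ with vertices $w,w',p_0,q$ in this cyclic order and with opposite sides $\rho$ and $\rho'$. We take it otherwise disjoint from the cross-sections of $P$ and from the radius $pp_0$. Slide $K_2$ over $K_3$ along the diagonal $qw'$, and then slide $K_3$ over $K_1$ along the diagonal $wp_0$. Now
$$
|K_2|=z+(n-1)x+y,\qquad |K_3|=z+nx .
$$
We are free to place these two half twists in either order at heights in $(1,2)$. Number the vertices of $Q$ as listed. For a suitable order, the product of the half twists in the braid group of the vertices is
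$$
(\sigma_3^{-1}\sigma_2\sigma_3)(\sigma_1\sigma_2\sigma_1^{-1})=(\sigma_2\sigma_3\sigma_1\sigma_2)\,\sigma_1^{-2}.
$$
The right side is a doubled crossing together with a twist of one pair, so it interchanges the arcs $\rho$ and $\rho'$. Their traces are two disjoint strips between $K_3$ and $K_2$, lying near $Q\times[1,2]$. Remove $\rho\times(1,2)$ from $P$, and add these two strips and $\rho'\times[0,1]$. The result is a single rectangular strip $R$ between $K_3$ and $K_2$. It starts at $\rho'\times\{0\}$ and ends at $\rho'\times\{2\}$, and the part of $K_3$ that it leaves out is $\beta=p_0\times I$.

The closure of the displayed braid has linking number zero, so the two traces induce the handle slide framing on $K_3$. The framing of $K_3$ is therefore given by the direction of $R$, continued along $\beta$ by the constant direction of $\rho'$ at $p_0$. Push $K_3$ off in the opposite direction. This push-off is disjoint from $R$, and it meets $\Delta\times I$ in arcs $u_j\times I$ with $u_j$ close to $p_j$, for $0\leq j<n$. Slide $K_1$ over $K_3$ using this push-off and the radius $pu_0$ at height $1/2$. Then $|K_1|=z+(n+1)x$, the knot $K_1$ is disjoint from $R$, and it contains all the arcs $u_j\times I$.

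Finally, choose arcs $s_j\subset\Delta$ from $p_0$ to $u_j$ that, apart from their common endpoint $p_0$, avoid each other, the point $p$, the arc $\rho'$ and the cross-sections of $R$. The strip $s_j\times I$ leaves $\beta$ in a constant direction, which we take different from that of $\rho'$. So these $n$ strips satisfy the hypotheses of Lemma~\ref{lem:exchange} for $(K,K',K'')=(K_1,K_3,K_2)$. The lemma changes $|K_1|$ by $n(y-x)$, to $z+x+ny$. By Lemma~\ref{lem:slide}, the contact manifold is unchanged throughout.
\end{proof}

\section{Realizing multiplicity vectors}\label{sec:realize}

By Lemma~\ref{lem:milnor} and Theorem~\ref{thm:moves}, every vector obtained from $m$ by moves and reorderings is realized by a planar multilink for $(Y,\xi_{can})$. Using (M1) and (M2), we can append to a vector any element of the semigroup generated by its entries. We can also add to one entry any element of the semigroup generated by the others.

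\begin{proof}[Proof of Theorem~\ref{thm:n}]
The condition is necessary by Theorem~\ref{thm:matrix}. If $n\in\langle m\rangle$, append $n$ to $m$.
\end{proof}

The case of large multiplicities requires some arithmetic.

\begin{prop}\label{prop:arith}
For every vector $m$ of $l$ positive integers there is a constant $C$ with the following property. If all entries of $\mu$ lie in $\langle m\rangle$, if $\gcd(\mu)=\gcd(m)$, and if at least $l_0=\max(3,l)$ entries exceed $C$, then $\mu$ is obtained from $m$ by moves and reorderings.
\end{prop}
\begin{proof}
The moves are linear and preserve the greatest common divisor, so we may assume $\gcd(m)=1$. We say that $\mu$ \emph{reduces} to $\nu$ if it is obtained from $\nu$ by moves and reorderings, and that $\mu$ is \emph{good} if it reduces to $m$. A vector is \emph{admissible} if it has at least $l_0$ entries and greatest common divisor 1. To \emph{pad} a vector is to lengthen it by (M1). Recall that positive integers bounded by $B$, with greatest common divisor $h$, generate a semigroup containing all multiples of $h$ from $B^2$ on.

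\smallskip
\emph{Step 1. Let the vector $a$ have entries at most $t$ and greatest common divisor $h$. Let $\nu$ and $b$ have the same length, at least $2$, with $\gcd(h,\nu)=\gcd(h,b)=1$. There is a constant $c(h,\nu)$ such that $(a,b)$ reduces to $(a,\nu)$ whenever all entries of $b$ are at least $t^2+c(h,\nu)$.}

Over $\Z/h$, elementary matrices have finite order and act transitively on unimodular vectors of length at least 2. So (M2) changes $\nu$ into a vector congruent to $b$ modulo $h$. There are finitely many residue classes, so its entries can be bounded by some $c(h,\nu)$. Now add elements of $\langle a\rangle$.

\smallskip
\emph{Step 2. There are numbers $s_0$ and $f(s)$, for $s\geq s_0$, such that an admissible vector is good if one entry is $s\geq s_0$ and all others are at least $f(s)$.}

Pad $m$ to length $l_0$ and apply Step 1 with $a=(m_1)$, taking one entry of $b$ congruent to 1 modulo $m_1$. This shows that every large $s$ occurs in a good vector $(s,\nu)$ of length $l_0$. Among the other entries of the given vector, choose a subvector $b$ with $\gcd(s,b)=1$ and length between $l_0-1$ and $l_0+s$. Pad $\nu$ to this length. If $f(s)$ is large, the entries not chosen lie in $\langle s,\nu\rangle$ and can be appended, and Step 1 then changes $\nu$ into $b$.

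\smallskip
Call a vector \emph{$T$-separated} if, for some $B$, one entry is at least $2B^2$ and all the others, the \emph{small} entries, lie in $[T,B]$. Let $\tau(G)$ be the maximum of $s_0+G$ and the numbers $f(s)$ for $s_0\leq s\leq s_0+G$.

\smallskip
\emph{Step 3. An admissible $\tau(G)$-separated vector is good if its small entries have greatest common divisor at most $G$.}

Subtracting small entries, reduce the large entry into $[s_0,s_0+G]$, and apply Step 2.

\smallskip
\emph{Step 4. For every $H$ there is $M(H)$ such that an admissible vector is good if its entries are at least $M(H)$ and differ by at most $H$.}

The entries are not all equal if $M(H)\geq2$, so we may assume $\delta=\mu_3-\mu_2>0$. Put
$$
n=\tau(H)+2H,\qquad x=\mu_1-\mu_3+n\delta,\qquad y=x-\delta,\qquad z=\mu_3-nx .
$$
Then $\tau(H)\leq y<x\leq(n+1)H$, and $z$ is as large as we like when $M(H)$ is large. The move (M3) takes $(x,y,z)$ to $(\mu_1,\mu_2,\mu_3)$. Subtract multiples of $x$ to bring all remaining entries into $[\tau(H),\tau(H)+x]$. The resulting vector is $\tau(H)$-separated, and $\gcd(x,y)\leq\delta\leq H$. Apply Step 3.

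\smallskip
\emph{Step 5. For every $T$ there is $N(T)\geq T$ with the following property. Let $\mu$ be admissible, with $\mu_1\geq T$ and $N(T)\leq\mu_2\leq\mu_j<\mu_2+T$ for $j\geq3$. Then $\mu$ is good, or it reduces to an admissible $T$-separated vector whose small entries have greatest common divisor dividing $\gcd(\mu_1,\mu_2)$.}

Run the subtractive Euclidean algorithm on $(\mu_1,\mu_2)$ for as long as both entries stay at least $T$. It ends with a pair $T\leq p\leq q<p+T$ such that $\mu_2\in\langle p,q\rangle$. So each $\mu_j$ with $j\geq3$ can be reduced to $p+\mu_j-\mu_2$ or to $q+\mu_j-\mu_2$, which lie in $[p,p+2T]$. If $p\geq M(2T)$, reduce all of them and apply Step 4. Otherwise reduce all but one. The result is $T$-separated if we take $N(T)=2(M(2T)+2T)^2$.

\smallskip
\emph{Step 6. There is $C_1$ such that every admissible vector with all entries at least $C_1$ is good.}

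Put $G=N(\tau(1))$. By Steps 5 and 3, every admissible vector of the form $(c,g,\dots,g)$ with $c,g\geq G$ is good, since $\gcd(c,g)=1$. Put $T=\tau(G)$. Then every admissible $T$-separated vector is good. Indeed, let $g$ be the greatest common divisor of its small entries. If $g\leq G$, use Step 3, and otherwise the Euclidean algorithm reduces the vector to $(c,g,\dots,g)$.

Now let $C_1=2(N(T)+T)^2$. Subtract the entries $\mu_2,\dots,\mu_k$ from one another for as long as they stay at least $T$. At the end they differ by less than $T$. If the least of them is below $N(T)$, the vector is $T$-separated, and otherwise Step 5 applies. In both cases it is good.

\smallskip
\emph{Step 7. The general case.} By Step 6, we may assume that $\mu$ has an entry below $C_1$. Let $c_0$ be the maximum of $c(h,\nu)$ over all $h\leq C_1$ and all paddings $\nu$ of $m$ with length between $l_0$ and $l_0+C_1$. Define $t_0=C_1$ and $t_{i+1}=t_i^2+c_0$, and put $C=t_{C_1}$. Let $h_i$ be the greatest common divisor of the entries of $\mu$ that are at most $t_i$. These numbers do not increase and $h_0<C_1$, so $h_i=h_{i+1}$ for some $i<C_1$.

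Let $a$ consist of the entries that are at most $t_i$. There are at least $l_0$ entries exceeding $t_{i+1}$, and together with $h_i$ they have greatest common divisor 1. Among them choose a subvector $b$ with $\gcd(h_i,b)=1$ and length between $l_0$ and $l_0+C_1$. Pad $m$ to a vector $\nu$ of this length, and append all entries of $\mu$ outside $b$; this is possible because they lie in $\langle m\rangle$. Step 1 now changes $\nu$ into $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(1) If $l=1$, then $\gcd(\mu)=m_1$, and the Euclidean algorithm shows that $\mu$ is obtained from $m$ by (M1) and (M2). If $k=l=2$, then $A$ is nonnegative with determinant $\pm1$. Such a matrix is a permutation matrix, or else one of its rows is entrywise at least the other. By induction, $\mu$ is obtained from $m$ by (M2).

(2) Suppose that $\mu_1$ divides all $\mu_j$. Then $\mu_1=\gcd(\mu)=\gcd(m)$, so the first row of $A$ is a standard basis vector, say the first one, and $m_1=\mu_1$. Complete this row to $l$ independent rows. A nonzero term of their determinant shows that, after reordering $\mu_2,\dots,\mu_k$, we have $m_a\leq\mu_a$ for $a\leq l$. So $\mu$ is obtained from $m$ by adding multiples of $m_1$ to the other entries and appending further multiples of $m_1$.

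(3) This is Proposition~\ref{prop:arith}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sandwich} and~\ref{cor:sets}]
By Theorem~\ref{thm:matrix} and the proof of case (2), the vector $(1,\mu_1,\dots,\mu_k)$ is realized if and only if some augmentation has leaf multiplicities $(1,m_1,\dots,m_r)$ with $r\leq k$ and, after reordering, $m_a\leq\mu_a$. Lemma~\ref{lem:one} now gives Corollary~\ref{cor:sandwich}.

In Corollary~\ref{cor:sets}, the condition is always necessary by Theorem~\ref{thm:matrix}. Suppose that it holds and that $\max S$ exceeds the constants $C$ of all augmentations of $\Gamma$. List the elements of $S$, repeating the largest one $\max(3,l)$ times, and apply case (3). Only finitely many sets are left out.
\end{proof}

Our last example shows that every $n\geq2$ occurs as the least possible multiplicity for some singularity.

\begin{example}
For $r\geq n\geq2$, let $\Gamma$ be a chain of $n+r$ vertices framed $-2$, with a vertex $v$ framed $-n$ attached to the $n$-th of them. A leaf at the last vertex of the chain gives an augmentation: it blows down to the linear graph $(-n,-1,-2,\dots,-2)$ with multiplicities $(1,n,n-1,\dots,1)$, and the leaf has multiplicity $n$.

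There is no other augmentation, because proper subgraphs of fiber graphs are negative definite. A leaf at an interior vertex of the chain would produce a proper subgraph $(-2,-1,-2)$ after one blowdown. A leaf at the first vertex would contract the chain and raise the framing of $v$ by $r+1>n$. If all leaves were at $v$, then $v$ would have to be blown down before the chain, again producing a proper subgraph $(-2,-1,-2)$.

By Theorem~\ref{thm:matrix} and the moves (M1) and (M2), the multiplicity vectors of planar multilinks on this link are exactly the vectors with greatest common divisor $n$. For $n=2$, these are the singularities $D_{r+3}$.
\end{example}

\begin{thebibliography}{LVW2}

\bibitem[BEV]{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012), 1--80.

\bibitem[BP]{BP} M.~Beke and O.~Plamenevskaya, \emph{Planar multilinks and rational singularities}, arXiv:2605.18994.

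\bibitem[BW]{BW} J.~Birman and N.~Wrinkle, \emph{On transversally simple knots}, J. Differential Geom. \textbf{55} (2000), 325--354.

\bibitem[Co]{Co} J.~Conway, \emph{Transverse surgery on knots in contact 3-manifolds}, arXiv:1409.7077.

\bibitem[EN]{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem[El]{El} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem[Et]{Et} J.~Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004), 4255--4267.

\bibitem[GS]{GS} D.~Gay and A.~Stipsicz, \emph{On symplectic caps}, in Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012.

\bibitem[GGP]{GGP} P.~Ghiggini, M.~Golla and O.~Plamenevskaya, \emph{Surface singularities and planar contact structures}, arXiv:1708.04108.

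\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

\bibitem[IK]{IK} T.~Ito and K.~Kawamuro, \emph{Operations on open book foliations}, arXiv:1309.4486.

\bibitem[JS]{JS} T.~de Jong and D.~van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. \textbf{95} (1998), 451--522.

\bibitem[LZ]{LZ} T.-J.~Li and W.~Zhang, \emph{$J$-holomorphic curves in a nef class}, Int. Math. Res. Not. (2015).

\bibitem[Li]{Li} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LVW1]{LVW1} S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On symplectic fillings of spinal open book decompositions I: Geometric constructions}, arXiv:1810.12017.

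\bibitem[LVW2]{LVW2} S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On symplectic fillings of spinal open book decompositions II: Holomorphic curves and classification}, arXiv:2010.16330.

\bibitem[Mc]{Mc} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[MRW]{MRW} H.~Min, A.~Roy and L.~Wang, \emph{Spinal open books and symplectic fillings with exotic fibers}, preprint, 2024.

\bibitem[OS]{OS} S.~Orevkov and V.~Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications \textbf{12} (2003), 905--913.

\bibitem[Pa]{Pa} E.~Pavelescu, \emph{Braiding knots in contact 3-manifolds}, Pacific J. Math. \textbf{253} (2011), 475--487.

\bibitem[PS]{PS} O.~Plamenevskaya and L.~Starkston, \emph{Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.

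\bibitem[We]{We} C.~Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}

\end{document}
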